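\documentclass[draftclsnofoot, onecolumn]{IEEEtran}

\usepackage{amsfonts, amssymb, amsthm, mathtools}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bR}{\underline{R}}
\DeclareMathOperator{\chr}{char}

\title{The Upload--Download Tradeoff of Secure Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how little a secure distributed matrix multiplication (SDMM) protocol can communicate without handing the multiplication back to the user. For $N$ workers, of which $X$ may collude, we prove that the normalized upload cost $U$ and download cost $D$ satisfy $N/U \leq N-2X$, $N/D \leq N-2X$ and $N/U + N/D \leq N-2X+1$. In large characteristic, these bounds hold up to an arbitrarily small error for every arithmetic protocol, unless the number of multiplications done by the user is a constant fraction of the border rank of the entire task. The protocol may be nonlinear and interactive, and it may encode the two matrices jointly. If the user is linear, the bounds hold exactly, over every finite field and for arbitrary workers. It follows that $1 - 2X/N$ is the best download rate for a user who really outsources the work, for all matrix shapes, and that cross subspace alignment codes trade upload for download optimally. For the block sizes of the outer product partitioning, the optimal number of workers is $(1+o(1))mn + 2X$.
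\end{abstract}

\section{Introduction}

In secure distributed matrix multiplication (SDMM), a user obtains the product of two private matrices from $N$ workers, any $X$ of whom must learn nothing about the factors. Chang and Tandon \cite{chang} posed the problem and asked for its capacity, which is the best ratio of the size of the product to the amount of downloaded data. Most of the later work has gone into constructions. Examples include the GASP codes \cite{gasp, degree}, the PoleGap scheme that Makkonen, Sa\c{c}{\i}kara and Hollanti built from algebraic geometry codes \cite{polegap}, and the recent degree tables in \cite{catdog, byrne}. Cross subspace alignment (CSA) codes reach the download rate $1 - 2X/N$ and allow download to be traded for upload \cite{csa, kakar}.

Much less is known about what cannot be done. One difficulty is that the user holds both matrices and could multiply them without any help, so every converse has to limit the user in some way. One option is to prescribe the form of the scheme, as in the theory of degree tables and of linear SDMM \cite{general}. Such bounds leave open whether a scheme of another form does better. Another option is to keep the inputs away from the decoder but let it compute freely, as in \cite{capacity}. The rate $1 - 2X/N$ is then known to be optimal only in the limit where the inner dimension dominates an outer one.

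\subsection{Contributions and Related Work}

In this paper, we limit the resource that SDMM is meant to save, namely the number $\tau$ of multiplications performed by the user. Let $\bR$ be the border rank of the whole task, and let $U$ and $D$ be the upload and download costs, normalized by the sizes of the input and the output. Our main result, Theorem~\ref{thm:main}, says that in large characteristic every secure arithmetic protocol with $\tau = o(\bR)$ has $N > 2X$ and satisfies
\begin{equation}\label{eq:region}
    \frac{N}{U} \leq N - 2X, \qquad \frac{N}{D} \leq N - 2X, \qquad \frac{N}{U} + \frac{N}{D} \leq N - 2X + 1
\end{equation}
up to an additive $o(1)$. The encoders, the workers and the decoder may be nonlinear, the protocol may have any number of rounds, and the decoder may use the inputs and the masks. For a linear user, \eqref{eq:region} holds exactly over every finite field, whatever functions the workers apply. The third bound is attained at every integer point with $N/U \leq N/D$. If $U$ counts the upload of just one of the two matrices, it is attained at every integer point.

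For linear users, the condition $N > 2X$ and the bound on $D$ are known from homomorphic secret sharing \cite{barkol, fosli}. Their extension to nonlinear and interactive users is new. The third bound is, to our knowledge, new even for linear users. The tradeoff was studied from the side of achievability in \cite{csa, kakar}. Its closest precursor is the bound $N \geq mn + \max\{m,n\} + 2X - 1$ for degree tables \cite{degree} and for linear SDMM with MDS security codes \cite{general}. In those models a worker multiplies one pair of scalar combinations of blocks. Stronger bounds for these narrower classes appear in \cite{byrne, function}, and are discussed in Section~\ref{sec:comparison}.

We borrow several tools. Our model is in the spirit of arithmetic cryptography \cite{applebaum}, and passing to second-order terms is the idea behind Strassen's elimination of divisions \cite{strassen}. We use Borel-fixed subspaces as in \cite{landsberg}. The main step, Lemma~\ref{lem:chain}, combines the counting argument behind the product Singleton bound \cite{randriam} with an approximate form of the Harder--Narasimhan filtration \cite{hn}. The matching schemes are CSA codes, small variations of them, and their combination with a bilinear algorithm of Brockett and Dobkin \cite{brockett}. Bilinear algorithms were previously used for SDMM in \cite{yu}.

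\subsection{Organization}

Section~\ref{sec:preliminaries} collects the background and defines the protocols. Section~\ref{sec:derivatives} turns a protocol into an identity between tensors, from which Section~\ref{sec:bounds} derives the bounds. Section~\ref{sec:construction} gives the matching schemes, and Section~\ref{sec:comparison} compares the results with the literature.

\section{Preliminaries}\label{sec:preliminaries}

We write $[n] = \{1, \dots, n\}$ and $x^+ = \max\{x, 0\}$, and $\langle \cdot, \cdot \rangle$ is the standard bilinear pairing of vectors or matrices.

\subsection{Rank and Border Rank}

We follow \cite{bcs}. A \emph{tensor} is a trilinear form. Its \emph{rank} is the least number of products of three linear forms that sum to it. Its \emph{border rank} is the least $\varrho$ such that it lies in the Zariski closure of the tensors of rank at most $\varrho$ over the algebraic closure. A \emph{restriction} of a tensor is its composition with a linear map in each argument. Rank and border rank are subadditive and do not increase under restriction, and the border rank is at most the rank.

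Let $\langle t,s,r \rangle$ be the tensor of multiplying a $t \times s$ matrix by an $s \times r$ matrix, and let $L \odot \langle t,s,r \rangle$ be the direct sum of $L$ copies. Throughout, $\bR$ is the border rank of $L \odot \langle t,s,r \rangle$. For $t = s = r \geq 2$, the asymptotic sum inequality \cite{schonhage} gives $\bR \geq L t^{\omega}$, where $\omega$ is the exponent of matrix multiplication.

\subsection{Algebraic Independence}

We need the Jacobian criterion together with Perron's degree bound.

\begin{theorem}[{\cite[Section 2]{bms}}]\label{thm:jacobian}
Let $g_1, \dots, g_e$ be polynomials over $\F_q$ of degree at most $\delta$. If their Jacobian matrix has rank $e$, then they are algebraically independent. If the rank is less than $e$ and $\chr(\F_q) > \delta^e$, then $Q(g_1, \dots, g_e) = 0$ for some nonzero polynomial $Q$ of degree at most $\delta^{e-1}$.
\end{theorem}

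\subsection{SDMM Protocols}

The input $z$ consists of matrices $A_l \in \F_q^{t \times s}$ and $B_l \in \F_q^{s \times r}$ for $l \in [L]$, and the user wants all the products $A_lB_l$. A single product is the case $L = 1$. The user also draws a uniformly random vector $\rho$ over $\F_q$ of any length.

\begin{definition}
In an \emph{arithmetic protocol}, the user starts with the entries of $z$ and $\rho$, and a fixed sequence of steps of the following kinds is carried out.
\begin{enumerate}
    \item The user forms an affine combination, with constant coefficients, of values that it holds.
    \item The user multiplies or divides two values that it holds.
    \item The user sends a value that it holds to a worker.
    \item A worker sends the user a rational function of the values that this worker has received so far.
\end{enumerate}
At the end the user must hold the entries of all $A_lB_l$, as rational functions of $(z, \rho)$. The number of steps of the second kind is denoted by $\tau$. A run that divides by zero is aborted.
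\end{definition}

\begin{definition}
A protocol has a \emph{linear user} if it has the following form. Worker $j$ receives affine functions of $(z,\rho)$ and returns the value of an arbitrary vector-valued function $\mu_j$ at them. The products are a fixed affine function of $z$, $\rho$ and the responses, for all $z$ and $\rho$ over $\F_q$. In this case we set $\tau = 0$.
\end{definition}

Suppose that worker $j$ receives $u_j$ symbols and sends $d_j$ symbols in total. The \emph{upload cost} and the \emph{download cost} are
\begin{equation*}
    U = \frac{\sum_j u_j}{L(ts + sr)}, \qquad D = \frac{\sum_j d_j}{Ltr},
\end{equation*}
and $1/D$ is the \emph{download rate}. A protocol is \emph{separately encoded} if $\rho = (\rho_A, \rho_B)$ and each uploaded symbol depends only on $(A_1, \dots, A_L, \rho_A)$ or only on $(B_1, \dots, B_L, \rho_B)$. We then define $U_A$ and $U_B$ as the numbers of uploaded symbols of the two kinds, divided by $Lts$ and $Lsr$, respectively.

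The \emph{view} of a set of workers consists of the symbols that they receive. Let $X \geq 1$. We call a protocol \emph{$X$-secure} if, for every set of at most $X$ workers, the statistical distance between the views for two independent uniformly random inputs is at most $1/3$ on average. This is weaker than the usual perfect security, where the distribution of the view does not depend on the input. Our bounds use only the weak notion, and our constructions are perfectly secure.

Let $u = \sum_j u_j$. An arithmetic protocol has \emph{degree at most $\delta$} if the uploaded symbols can be written as $g_1/g_0, \dots, g_u/g_0$, where the $g_i$ are polynomials of degree less than $\delta$ and no run with $g_0(z,\rho) \neq 0$ is aborted. We call the protocol \emph{admissible} if one of the following holds.
\begin{itemize}
    \item All uploaded symbols are affine functions of $(z,\rho)$ and are sent at the start.
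    \item The degree is at most $\delta$ and $\chr(\F_q) > 5\delta^{u+1}$.
\end{itemize}
In particular, protocols of bounded size and degree are admissible over all large enough prime fields.

\begin{example}[Outer Product Partitioning]\label{ex:opp}
Let $L = 1$, and split $A$ into $m$ row blocks and $B$ into $n$ column blocks. In the GASP and PoleGap schemes, each worker multiplies one encoded block of $A$ by one encoded block of $B$. These schemes have a linear user and are separately encoded, with $U_A = N/m$, $U_B = N/n$ and $D = N/(mn)$.
\end{example}

\begin{example}[Multiplicative Masks]\label{ex:mult}
Let $N = 2$ and $X = 1$, and let the inputs $a, b$ be scalars. The user sends $(\rho_1, \rho_2)$ to one worker and $(a/\rho_1, b/\rho_2)$ to the other. Each worker returns the product of its two symbols, and the user multiplies the responses. For large $q$ this protocol is secure and has rate $1/2$, although $N = 2X$. The scheme for outer products in \cite{capacity} rests on the same idea. Here $\tau = 3$ and $\bR = 1$, so the user saves nothing.
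\end{example}

\section{Using Second Derivatives in SDMM}\label{sec:derivatives}

In this section and the next, we fix an $X$-secure protocol that either is an admissible arithmetic protocol or has a linear user. We call these the \emph{arithmetic case} and the \emph{linear case}. The first step is to express security in terms of derivatives.

\begin{lemma}\label{lem:security}
For every set of at most $X$ workers, the Jacobian matrix of the view with respect to $\rho$ has the same rank as its Jacobian matrix with respect to $(z,\rho)$.
\end{lemma}

\begin{proof}
Suppose that the first rank is $e$ and the second is larger. If the uploads are affine, then the view is uniform on a coset of a fixed subspace, and this coset is a nonconstant affine function of $z$. Two random inputs then give disjoint cosets with probability at least $1 - 1/q > 1/3$, a contradiction.

Otherwise, choose $e + 1 \leq u$ symbols of the view with independent differentials, say $f_i = g_i/g_0$ for $i \in [e+1]$. By the Schwartz--Zippel lemma, $g_0$ vanishes with probability at most $\delta/q$. By averaging, there is an input $z_0$ for which $\Pr_\rho[g_0(z_0,\rho) = 0]$, plus the mean distance between the views for $z_0$ and for a random input, is at most $1/3 + \delta/q < 1$. In particular, $g_0(z_0, \cdot)$ is a nonzero polynomial.

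Let $y$ be a new variable. Since $d(yg_i) = f_i\, d(yg_0) + yg_0\, df_i$, the Jacobian rank of $yg_0, \dots, yg_{e+1}$ exceeds that of $f_1, \dots, f_{e+1}$ by one. It is therefore $e + 2$ in the variables $(y,z,\rho)$, and at most $e+1$ after substituting $z = z_0$. By Theorem~\ref{thm:jacobian}, the substituted polynomials are annihilated by a nonzero polynomial $Q$ of degree at most $\delta^{u}$. Comparing powers of $y$, we may take $Q$ to be homogeneous. By the same theorem, $Q(g_0, \dots, g_{e+1})$ is a nonzero polynomial in $(z,\rho)$, and its degree is at most $\delta^{u+1}$.

Consider the event that the view satisfies $Q(1, f_1, \dots, f_{e+1}) = 0$. For the input $z_0$, it occurs whenever $g_0 \neq 0$. Hence it has probability at least $2/3 - \delta/q$ for a random input. By the Schwartz--Zippel lemma, this probability is at most $(\delta + \delta^{u+1})/q$. This contradicts $q > 5\delta^{u+1}$.
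\end{proof}

In the linear case, let $K = \F_q$. In the arithmetic case, let $K$ be the algebraic closure of $\F_q$, and fix a point $(z,\rho)$ over $K$ at which no division by zero occurs and all the matrices in Lemma~\ref{lem:security} have their generic rank. All derivatives are taken at this point.

Let $\cA = (K^{t \times s})^L$, $\cB = (K^{s \times r})^L$, $\cZ = \cA \oplus \cB$ and $\cW = (K^{t \times r})^L$. Let $V$ be the $K$-space of pairs $(z,\rho)$, let $\pi \colon V \to \cZ$ be the projection, and let $J_j \colon V \to K^{u_j}$ be the Jacobian of the view of worker $j$. By Lemma~\ref{lem:security}, the joint Jacobian of a set $\cX$ of at most $X$ workers has the same image on $\ker \pi$ as on $V$. So there is a linear map $\sigma_\cX \colon \cZ \to V$ with
\begin{equation}\label{eq:section}
    \pi \sigma_\cX = \mathrm{id} \qquad \text{and} \qquad J_j \sigma_\cX = 0 \quad \text{for all } j \in \cX.
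\end{equation}
In words, the input can be moved in any direction without the workers in $\cX$ noticing it to first order.

The second derivative of the desired output, paired with $\zeta \in \cW$, is the tensor
\begin{equation*}
    M\bigl((a,b), (a',b'), \zeta\bigr) = \sum_{l=1}^L \langle \zeta_l, a_l b'_l + a'_l b_l \rangle
\end{equation*}
on $\cZ \times \cZ \times \cW$. The next lemma shares it out between the workers and the user.

\begin{lemma}\label{lem:hessian}
In the arithmetic case, there are bilinear maps $H_j \colon K^{u_j} \times K^{u_j} \to K^{d_j}$, linear maps $\gamma_j \colon \cW \to K^{d_j}$, and a tensor $E$ of rank at most $2\tau$ such that
\begin{equation}\label{eq:hessian}
    M(\pi\xi, \pi\xi', \zeta) = \sum_{j=1}^N \bigl\langle \gamma_j \zeta, H_j(J_j\xi, J_j\xi') \bigr\rangle + E(\xi, \xi', \zeta)
\end{equation}
for all $\xi, \xi' \in V$ and $\zeta \in \cW$. In the linear case, there are linear maps $\gamma_j$ such that, for every $v \in V$, \eqref{eq:hessian} holds with $E = 0$ and with $H_j$ replaced by
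\begin{equation*}
    H_j^v(x,x') = \mu_j(J_jv + x + x') - \mu_j(J_jv + x) - \mu_j(J_jv + x') + \mu_j(J_jv).
\end{equation*}
Here the constant terms of the uploads have been absorbed in $\mu_j$.
\end{lemma}

\begin{proof}
In the arithmetic case, write $d^2 f$ for the bilinear form on $V$ given by the second partial derivatives of $f$. It vanishes for the entries of $z$ and $\rho$. We have
\begin{equation*}
    d^2(fg) = f\, d^2 g + g\, d^2 f + df \otimes dg + dg \otimes df,
\end{equation*}
and applying this to $f = (f/g) \cdot g$ gives a similar formula for a quotient. Hence each multiplication or division by the user introduces two new bilinear forms of rank at most one. For a response $\varphi(f_1, f_2, \dots)$ of worker $j$, the chain rule gives
\begin{equation*}
    d^2 \varphi(f_1, f_2, \dots) = \sum_i (\partial_i \varphi)\, d^2 f_i + \sum_{i,i'} (\partial_i \partial_{i'} \varphi)\, df_i \otimes df_{i'}.
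\end{equation*}
The last sum is a bilinear form in $J_j\xi$ and $J_j\xi'$, which we take as a component of $H_j$. By induction on the steps, the second derivative of every value is a linear combination of the $2\tau$ forms of the user and the components of the $H_j$. Applying this to the outputs gives \eqref{eq:hessian}.

In the linear case, pair the decoding equation with $\zeta$ and take its second difference at $v$ in the directions $\xi$ and $\xi'$. The affine terms cancel, and the products give $M(\pi\xi, \pi\xi', \zeta)$.
\end{proof}

We treat the different upload costs together. Let $Z = \cZ$ when bounding $U$. For a separately encoded protocol, let $Z = \cA$ or $Z = \cB$ when bounding $U_A$ or $U_B$, and then let $u_j$ and $U$ count only the symbols of that kind. For subspaces $Z' \subseteq Z$ and $W' \subseteq \cW$, we write $|Z'| = \dim Z'/\dim Z$ and $|W'| = \dim W'/\dim \cW$. Matrix multiplication remains hard on every pair of large subspaces.

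\begin{lemma}\label{lem:restriction}
If $|Z'| + |W'| \geq 1 + \eta$ with $\eta > 0$, then $M$ has rank at least $\eta^4 \bR/225$ on $\cZ \times Z' \times W'$.
\end{lemma}

\begin{proof}
We may extend $K$ to its algebraic closure. Note that $\eta \leq 1$. First let $Z = \cB$, and let $\varrho$ be the rank of $\sum_l \langle \zeta_l, a_lb_l \rangle$ on $\cA \times Z' \times W'$. This form is preserved by
\begin{equation*}
    (a_l, b_l, \zeta_l) \mapsto (g_1^{-T} a_l g_2^{-1},\; g_2 b_l g_3^{-1},\; g_1 \zeta_l g_3^T).
\end{equation*}
Taking $g_1, g_2$ upper triangular and $g_3$ diagonal, independently for each $l$, we get an action of a connected solvable group. Consider the pairs of subspaces with the dimensions of $Z'$ and $W'$ on which the border rank is at most $\varrho$. They form a nonempty, closed, invariant subset of a product of Grassmannians. By the Borel fixed point theorem \cite[Theorem 10.4]{borel}, this set contains an invariant pair $(Z'', W'')$.

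The diagonal matrices act on the matrix units of $\cB$ by distinct characters, and likewise on those of $\cW$. So $Z''$ and $W''$ are spanned by matrix units. By invariance under $g_1$ and $g_2$, the units in each column occupy its top positions. For each of the $Lr$ column indices, let $x$ and $y$ be the fractions of that column that lie in $Z''$ and $W''$. The mean of $x + y$ is at least $1 + \eta$. Call a column good if $x, y \geq \eta/2$. The other columns have $x + y < 1 + \eta/2$, so at least a fraction $\eta/2$ of all columns are good. Hence at least $\eta L/4$ indices $l$ have at least $\eta r/4$ good columns each. The form on $\cA \times Z'' \times W''$ therefore restricts to
\begin{equation*}
    \lceil \eta L/4 \rceil \odot \bigl\langle \lceil \eta t/2 \rceil, \lceil \eta s/2 \rceil, \lceil \eta r/4 \rceil \bigr\rangle.
\end{equation*}
By block multiplication, $L \odot \langle t,s,r \rangle$ is a sum of at most $\lceil 4/\eta \rceil^2 \lceil 2/\eta \rceil^2 \leq 225/\eta^4$ restrictions of this tensor. Thus $\bR \leq 225\varrho/\eta^4$.

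The case $Z = \cA$ follows by transposition. For $Z = \cZ$, let $\cA' = Z' \cap \cA$ and let $\cB'$ be the projection of $Z'$ to $\cB$. Then $\dim Z' = \dim \cA' + \dim \cB'$, so one of $\dim \cA'/\dim \cA$ and $\dim \cB'/\dim \cB$ is at least $|Z'|$. The tensor $M$ on $\cZ \times Z' \times W'$ restricts to $M$ on $\cB \times \cA' \times W'$, and also to $M$ on $\cA \times \cB' \times W'$. One of the previous cases now applies.
\end{proof}

Security allows us to remove two groups of workers from \eqref{eq:hessian}. Let $Y$ and $Y'$ be disjoint sets of at most $X$ workers each, and let $\cN$ be the set of the remaining workers. Put
\begin{equation*}
    P = \bigcap_{j \in Y} \ker J_j, \qquad \beta_j = J_j \sigma_{Y'}|_Z, \qquad Z_j = \beta_j Z, \qquad W_j = \gamma_j \cW.
\end{equation*}
Then $\pi P = \cZ$ by \eqref{eq:section}, and $\dim W_j \leq d_j$. We may also assume that $\dim Z_j \leq u_j$. This is clear for $Z = \cZ$. If $Z = \cB$, we set the $(A, \rho_A)$-components of $\sigma_{Y'}|_Z$ to zero, which preserves \eqref{eq:section} on $Z$ because the encoding is separate. The case $Z = \cA$ is symmetric. For $\xi \in P$, $z \in Z$ and $\zeta \in \cW$, the identity \eqref{eq:hessian} becomes
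\begin{equation}\label{eq:reduced}
    M(\pi\xi, z, \zeta) = \sum_{j \in \cN} \bigl\langle \gamma_j\zeta, H_j(J_j\xi, \beta_j z) \bigr\rangle + E(\xi, \sigma_{Y'}z, \zeta).
\end{equation}

For subspaces $F \subseteq Z_j$ and $G \subseteq W_j$, we define a \emph{cost} $\kappa_j(F,G)$, which measures the contribution of worker $j$ on these subspaces. We also define a threshold $\Gamma(\eta)$.
\begin{itemize}
    \item In the arithmetic case, $\kappa_j(F,G)$ is the rank of $(\xi,x,y) \mapsto \langle y, H_j(J_j\xi, x) \rangle$ on $P \times F \times G$, and $\Gamma(\eta) = \eta^4\bR/225$.
    \item In the linear case, $\kappa_j(F,G)$ is $0$ if $\langle y, H_j^v(J_j\xi, x) \rangle$ vanishes on $P \times F \times G$ for all $v \in V$, and is $1$ otherwise. Here $\Gamma(\eta) = 1$.
\end{itemize}

\begin{proposition}\label{prop:cost}
The costs have the following properties, for all subspaces $Z' \subseteq Z$ and $W' \subseteq \cW$.
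\begin{enumerate}[label=(\roman*)]
    \item The function $\kappa_j$ is monotone and subadditive in each argument, and it vanishes if either argument is zero.
    \item If $|Z'| + |W'| \geq 1 + \eta$ with $\eta > 0$, then $2\tau + \sum_{j \in \cN} \kappa_j(\beta_j Z', \gamma_j W') \geq \Gamma(\eta)$.
    \item If $|Y| < X$ and $j \in \cN$, then $\kappa_j(\beta_j Z', \gamma_j W') \leq 2\tau + \sum_{e \in \cN \setminus \{j\}} \kappa_e(\beta_e Z', \gamma_e W')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Property (i) is standard for the rank. In the linear case, only subadditivity in $F$ needs an argument. It follows from $H_j^v(x, x' + x'') = H_j^v(x,x') + H_j^{v+v'}(x,x'')$, where $v' \in V$ is chosen with $J_jv' = x'$.

In the arithmetic case, the $j$th term of \eqref{eq:reduced} has rank $\kappa_j(\beta_j Z', \gamma_j W')$ on $P \times Z' \times W'$. In the linear case, this term vanishes there for all $v$ exactly when that cost is zero. Since $\pi P = \cZ$, property (ii) follows from Lemma~\ref{lem:restriction}.

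For (iii), the set $Y \cup \{j\}$ has at most $X$ elements, so we may define $\psi = \mathrm{id} - \sigma_{Y \cup \{j\}}\pi$. By \eqref{eq:section}, we have $\psi P \subseteq P$, $\pi\psi = 0$ and $J_j\psi = J_j$. Substitute $\psi\xi$ for $\xi$ in \eqref{eq:reduced}. The left side becomes zero and the $j$th term is unchanged. Thus the $j$th term is the negative of the sum of the other terms evaluated at $\psi\xi \in P$. This proves (iii) in both cases.
\end{proof}

\section{Bounds on Upload and Download}\label{sec:bounds}

Properties (i) and (ii) already bound the two costs individually, with explicit constants.

\begin{proposition}\label{prop:endpoints}
We have $(1 - 2X/N)^+ \min\{U, D\} \geq 1 - (450\,\tau/\bR)^{1/4}$.
\end{proposition}

\begin{proof}
Let $Y \cup Y'$ consist of the $\min\{2X, N\}$ workers with the largest $d_j$. Take $Z' = Z$ and $W' = \bigcap_{j \in \cN} \ker \gamma_j$. All costs vanish on this pair, and $|W'| \geq \eta$ for $\eta = 1 - (1 - 2X/N)^+ D$. If $\eta > 0$, then $2\tau \geq \Gamma(\eta)$ by Proposition~\ref{prop:cost}(ii). This is impossible in the linear case, and it gives $\eta \leq (450\,\tau/\bR)^{1/4}$ in the arithmetic case. For $U$, remove the workers with the largest $u_j$, and take $Z' = \bigcap_{j \in \cN} \ker \beta_j$ and $W' = \cW$.
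\end{proof}

The tradeoff requires more. If each worker handled a single input symbol and a single output symbol, we could order the workers and use (iii) to show that none of them supplies both a pivot of the input code and a pivot of the output code. This is how the product Singleton bound is proved \cite{randriam}. In our setting, a worker can have some parts with many inputs and few outputs, and other parts of the opposite kind. We sort these parts by their ratio of outputs to inputs and count pivots within each layer. Because of the error term $E$, the sorting can only be approximate.

\begin{lemma}\label{lem:chain}
Let $|Y| < X$, and suppose that
\begin{equation*}
    U' = \sum_{j \in \cN} \frac{\dim Z_j}{\dim Z} \qquad \text{and} \qquad D' = \sum_{j \in \cN} \frac{\dim W_j}{\dim \cW}
\end{equation*}
are at most $N$. Let $1/(2N) \leq \lambda \leq 2N$, let $h$ be a positive integer, and let $0 < \eta \leq 1$. If
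\begin{equation}\label{eq:small}
    2\tau (N+1)^{6h^2N^2/\eta} < \Gamma(\eta),
\end{equation}
then
\begin{equation*}
    \lambda U' + \frac{D'}{\lambda} \geq \lambda + \frac{1}{\lambda} + 2 - \frac{1}{h} - O(\eta),
\end{equation*}
where the implied constant depends only on $h$ and $N$.
\end{lemma}

\begin{proof}
Define \emph{slopes} by $s_i = \lambda i/h$ for $0 \leq i \leq h$ and $s_i = \lambda h/(2h - i)$ for $h \leq i < 2h$, and put $1/s_{2h} = 0$. Then
\begin{equation}\label{eq:slopes}
    s_i - s_{i-1} \geq \frac{\lambda}{h} \qquad \text{and} \qquad \frac{1}{s_i} - \frac{1}{s_{i+1}} \geq \frac{1}{\lambda h} \qquad \text{for } 0 < i < 2h.
\end{equation}

\emph{Step 1: a nearly optimal chain.} A \emph{chain} is a choice of subspaces
\begin{equation*}
    0 = F_j^0 \subseteq F_j^1 \subseteq \dots \subseteq F_j^{2h} = Z_j, \qquad W_j = G_j^0 \supseteq G_j^1 \supseteq \dots \supseteq G_j^{2h} = 0
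\end{equation*}
for every $j \in \cN$. Its cost is $\max_{i,j} \kappa_j(F_j^i, G_j^i)$. Its \emph{value} is $\sum_{0 < i < 2h} (s_i f_i + g_i)$, where
\begin{equation*}
    f_i = \sum_{j \in \cN} \frac{\dim F_j^i}{\dim Z}, \qquad g_i = \sum_{j \in \cN} \frac{\dim G_j^i}{\dim \cW}.
\end{equation*}
Chains of cost zero exist, and all values lie between $0$ and $6h^2N^2$.

Put $\theta_0 = 0$ and $\theta_{\ell+1} = (N+1)\theta_\ell + 2\tau$, so that $2\tau + N\theta_\ell = 2\tau(N+1)^\ell$. Let $\Phi_\ell$ be the largest value of a chain of cost at most $\theta_\ell$. The sequence $\Phi_\ell$ is nondecreasing, so $\Phi_{\ell+1} \leq \Phi_\ell + \eta$ for some $\ell \leq 6h^2N^2/\eta$. Fix such an $\ell$, and fix a chain of value $\Phi_\ell$ and cost at most $\theta_\ell$. Define
\begin{equation*}
    Z^i = \{ z \in Z \colon \beta_j z \in F_j^i \text{ for all } j \in \cN \}, \qquad W^i = \{ \zeta \in \cW \colon \gamma_j \zeta \in G_j^i \text{ for all } j \in \cN \},
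\end{equation*}
and let $x_i = |Z^i|$ and $y_i = 1 - |W^i|$. Then $x_{2h} = 1$ and $y_0 = 0$. By \eqref{eq:small} we have $2\tau + N\theta_\ell < \Gamma(\eta)$, so Proposition~\ref{prop:cost}(ii) gives
\begin{equation}\label{eq:dominance}
    x_i \leq y_i + \eta \qquad \text{for } 0 \leq i \leq 2h.
\end{equation}
In particular, $x_0 \leq \eta$ and $y_{2h} \geq 1 - \eta$.

\emph{Step 2: a new pair inside each layer.} Number the workers in $\cN$ as $1, \dots, |\cN|$. For $i \in [2h]$, let
\begin{align*}
    Z^{i,j} &= \{ z \in Z^i \colon \beta_e z \in F_e^{i-1} \text{ for all } e < j \}, & \tilde{F}_j^i &= F_j^{i-1} + \beta_j Z^{i,j}, \\
    W^{i,j} &= \{ \zeta \in W^{i-1} \colon \gamma_e \zeta \in G_e^{i} \text{ for all } e > j \}, & \tilde{G}_j^i &= G_j^{i} + \gamma_j W^{i,j}.
\end{align*}
Then $F_j^{i-1} \subseteq \tilde{F}_j^i \subseteq F_j^i$ and $G_j^{i-1} \supseteq \tilde{G}_j^i \supseteq G_j^i$. The map $\beta_j$ induces an isomorphism $Z^{i,j}/Z^{i,j+1} \cong \tilde{F}_j^i/F_j^{i-1}$, and the spaces $Z^{i,j}$ descend from $Z^i$ to $Z^{i-1}$. Likewise, $W^{i,j}/W^{i,j-1} \cong \tilde{G}_j^i/G_j^i$, and the spaces $W^{i,j}$ ascend from $W^i$ to $W^{i-1}$. Therefore
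\begin{equation}\label{eq:dimensions}
    \sum_{j} \frac{\dim \tilde{F}_j^i}{\dim Z} = f_{i-1} + x_i - x_{i-1}, \qquad \sum_{j} \frac{\dim \tilde{G}_j^i}{\dim \cW} = g_i + y_i - y_{i-1}.
\end{equation}

The pair $(\beta_e Z^{i,j}, \gamma_e W^{i,j})$ is contained in $(F_e^{i-1}, G_e^{i-1})$ if $e < j$, and in $(F_e^i, G_e^i)$ if $e > j$. Its cost is thus at most $\theta_\ell$ for all $e \neq j$. By Proposition~\ref{prop:cost}(iii), its cost for $e = j$ is at most $2\tau + (N-1)\theta_\ell$. By Proposition~\ref{prop:cost}(i),
\begin{equation*}
    \kappa_j(\tilde{F}_j^i, \tilde{G}_j^i) \leq \kappa_j(F_j^{i-1}, G_j^{i-1}) + \kappa_j(F_j^i, G_j^i) + \kappa_j(\beta_j Z^{i,j}, \gamma_j W^{i,j}) \leq \theta_{\ell+1}.
\end{equation*}

\emph{Step 3: comparison with the chain.} Fix $0 < i < 2h$. Replace $(F_j^i, G_j^i)$ by $(\tilde{F}_j^i, \tilde{G}_j^i)$ for all $j$, or else by $(\tilde{F}_j^{i+1}, \tilde{G}_j^{i+1})$ for all $j$. Either way we obtain a chain of cost at most $\theta_{\ell+1}$, so the value grows by at most $\eta$. By \eqref{eq:dimensions}, the two replacements give
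\begin{align*}
    f_i - f_{i-1} &\geq (x_i - x_{i-1}) + (y_i - y_{i-1} - \eta)/s_i, \\
    g_i - g_{i+1} &\geq (y_{i+1} - y_i) + s_i(x_{i+1} - x_i) - \eta.
\end{align*}
The inclusions in Step 2 also give $f_{2h} - f_{2h-1} \geq x_{2h} - x_{2h-1}$ and $g_0 - g_1 \geq y_1 - y_0$. Note that $f_0 = g_{2h} = 0$, $f_{2h} = U'$ and $g_0 = D'$. Adding up the inequalities and summing by parts, we get
\begin{align*}
    U' &\geq 1 + \sum_{0 < i < 2h} \frac{y_i - y_{i-1}}{s_i} - O(\eta) = 1 + \sum_{0 < i < 2h} y_i \Bigl( \frac{1}{s_i} - \frac{1}{s_{i+1}} \Bigr) - O(\eta), \\
    D' &\geq 1 + \sum_{0 < i < 2h} s_i (x_{i+1} - x_i) - O(\eta) = 1 + \sum_{0 < i < 2h} (1 - x_i)(s_i - s_{i-1}) - O(\eta).
\end{align*}
Finally, \eqref{eq:slopes} and \eqref{eq:dominance} yield
\begin{equation*}
    \lambda (U' - 1) + \frac{D' - 1}{\lambda} \geq \frac{1}{h} \sum_{0 < i < 2h} (y_i + 1 - x_i) - O(\eta) \geq 2 - \frac{1}{h} - O(\eta). \qedhere
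\end{equation*}
\end{proof}

We can now state and prove the main theorem.

\begin{theorem}[Upload--download tradeoff]\label{thm:main}
For every $N$ and every $\varepsilon > 0$ there is a constant $c = c(N,\varepsilon) > 0$ such that the following holds for all $X \geq 1$, all $L, t, s, r$ and all $q$. Every admissible $X$-secure arithmetic protocol with $\tau < c\bR$ has $N > 2X$ and satisfies
\begin{equation*}
    \frac{N}{U} \leq N - 2X + \varepsilon, \qquad \frac{N}{D} \leq N - 2X + \varepsilon, \qquad \frac{N}{U} + \frac{N}{D} \leq N - 2X + 1 + \varepsilon.
\end{equation*}
Every $X$-secure protocol with a linear user has $N > 2X$ and satisfies these inequalities with $\varepsilon = 0$. For separately encoded protocols, both statements also hold with $U_A$ or $U_B$ in place of $U$.
\end{theorem}

\begin{proof}
Take $c$ so small that $(450c)^{1/4} \leq \min\{1/2, \varepsilon/(2N)\}$. Proposition~\ref{prop:endpoints} then gives $N > 2X$, the first two inequalities, and $U, D \geq 1/2$. If $U > N$ or $D > N$, the third inequality follows from the first two. So assume that $U, D \leq N$, and let $\lambda = D/U$, which lies between $1/(2N)$ and $2N$.

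Let $Y \cup Y'$ consist of the $2X - 1$ workers for which $\lambda u_j/\dim Z + d_j/(\lambda \dim \cW)$ is largest, with $|Y| = X - 1$ and $|Y'| = X$. Then
\begin{equation*}
    \lambda U' + \frac{D'}{\lambda} \leq \frac{N - 2X + 1}{N} \Bigl( \lambda U + \frac{D}{\lambda} \Bigr) = \frac{N - 2X + 1}{N} (U + D).
\end{equation*}
On the other hand, $\lambda + 1/\lambda + 2 = (U + D)(1/U + 1/D)$. Since $U + D \geq 1$, Lemma~\ref{lem:chain} shows that
\begin{equation*}
    \frac{1}{U} + \frac{1}{D} \leq \frac{N - 2X + 1}{N} + \frac{1}{h} + O(\eta)
\end{equation*}
whenever \eqref{eq:small} holds. Choose $h$, and then $\eta$, so that the last two terms add up to at most $\varepsilon/N$. Then decrease $c$ so that $\tau < c\bR$ implies \eqref{eq:small}. These choices depend only on $N$ and $\varepsilon$.

For a linear user, $\tau = 0$ and \eqref{eq:small} always holds, so the argument applies for every $\varepsilon > 0$.
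\end{proof}

\section{Construction of Matching Schemes}\label{sec:construction}

Let $k$ and $k'$ be positive integers with $k + k' = N - 2X + 1$, and let $q \geq 2N$. We start from the building block of CSA codes \cite{csa}. Let $\Psi \subseteq \F_q$ have $k$ elements, and attach a pair of matrices $(A_\phi, B_\phi)$ to each $\phi \in \Psi$. Define
\begin{equation*}
    f(x) = \sum_{\phi \in \Psi} \frac{A_\phi}{x - \phi} + R(x), \qquad g(x) = B(x) + S(x) \prod_{\phi \in \Psi} (x - \phi).
\end{equation*}
Here $B(x)$ is the matrix polynomial of degree less than $k$ with $B(\phi) = B_\phi$, and $R(x)$ and $S(x)$ are independent, uniformly random matrix polynomials of degree less than $X$. Worker $j$ receives $f(\alpha_j)$ and $g(\alpha_j)$, where $\alpha_1, \dots, \alpha_N$ are distinct points outside $\Psi$. Any $X$ workers see uniformly random matrices, so the security is perfect. This remains true for several blocks with independent masks. Furthermore,
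\begin{equation}\label{eq:block}
    f(x)g(x) = \sum_{\phi \in \Psi} \frac{A_\phi B_\phi}{x - \phi} + (\text{a polynomial of degree at most } k + 2X - 2).
\end{equation}
Consider a linear combination of such products whose finite poles lie in a fixed set of $k'$ points. Its entries belong to the Riemann--Roch space of a divisor of degree $k' + k + 2X - 2 = N - 1$ on the projective line. Its residues are therefore linear functions of its values at $\alpha_1, \dots, \alpha_N$.

Let $L = kk'$. Choose distinct points $\phi_i$, with indices modulo $\max\{k,k'\}$, that differ from all $\alpha_j$. For $i \in [k']$, encode $k$ of the input pairs by a block $(f_i, g_i)$ with $\Psi_i = \{\phi_{i+1}, \dots, \phi_{i+k}\}$.

Suppose first that $k \leq k'$. Fix distinct elements $\nu_1, \dots, \nu_{k'} \in \F_q$, and let worker $j$ return the values of $\sum_i \nu_i^{e-1} f_ig_i$ at $\alpha_j$ for $e \in [k]$. There are $k'$ poles in all, and each of them lies in exactly $k$ of the sets $\Psi_i$. The $k$ residues at a pole determine the $k$ products attached to it through an invertible Vandermonde system. Each worker receives $k'$ pairs and returns $k$ matrices, so $U_A = U_B = N/k$ and $D = N/k'$.

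For arbitrary $k$ and $k'$, keep the $g_i$, but replace $f_i$ by $k$ functions $f_{i,1}, \dots, f_{i,k}$. The function $f_{i,e}$ consists of the term of $f_i$ with the pole $\phi_{i+e}$ and a mask of its own. Worker $j$ returns the values of $\sum_i f_{i,e} g_i$ at $\alpha_j$ for $e \in [k]$. For fixed $e$, the $k'$ poles $\phi_{i+e}$ are distinct, and the residues are the desired products. Now $U_B = N/k$ and $D = N/k'$. We have proved the following.

\begin{theorem}\label{thm:achievable}
Let $k + k' = N - 2X + 1$ with positive integers $k, k'$, and let $q \geq 2N$ and $L = kk'$. There is a perfectly $X$-secure, separately encoded scheme with a linear user such that $U_B = N/k$ and $D = N/k'$. If $k \leq k'$, there is such a scheme that also has $U = U_A = N/k$.
\end{theorem}

With $k = 1$, the scheme computes a single product at rate $1 - 2X/N$ once $A$ is split into $k'$ row blocks, as in \cite{kakar}. The opposite corner, $U = N/(N - 2X)$ and $D = N$, is attained for a single product by the Fourier transform scheme of \cite{mital}.

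We now turn to the block sizes of Example~\ref{ex:opp}. The tool is the following result of Brockett and Dobkin \cite{brockett}. We include a proof in order to cover every field.

\begin{lemma}\label{lem:thin}
For fixed $p$, the rank of $\langle m,p,n \rangle$ is at most $(1 + o(1))mn$ as $\min\{m,n\} \to \infty$, uniformly over all fields.
\end{lemma}

\begin{proof}
Consider $\langle n_0, 2, n_0 \rangle$ with $n_0 = \nu^h$, and index the rows and the columns of the product by $[\nu]^h$. Call a pair $(i,j)$ close if $i$ and $j$ agree in some coordinate. Compute the four products $a_{ie}b_{e'j}$ for every close pair, using at most $4hn_0^2/\nu$ multiplications.

For a pair $(i,j)$ that is not close and for $S \subseteq [h]$, let $(i_S, j_S)$ be the pair obtained by exchanging the coordinates in $S$ between $i$ and $j$. This splits the remaining pairs into orbits of size $2^h$. If $S \neq S'$, then $(i_S, j_{S'})$ is close. Put $x = \sum_S a_{i_S 1}$ and $y = \sum_S b_{1 j_S}$. Up to products already computed,
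\begin{equation*}
    a_{i_S 1} b_{1 j_S} + a_{i_S 2} b_{2 j_S} = xy - (x - a_{i_S 1} + a_{i_S 2})(y - b_{1 j_S} - b_{2 j_S}).
\end{equation*}
An orbit thus costs $2^h + 1$ multiplications, and the rank is at most $(1 + 2^{-h} + 4h/\nu)n_0^2$. The factor can be made arbitrarily close to one. Taking a tensor power, we find for any $p$ and $\varepsilon > 0$ an integer $n_1$ such that $\langle n_1, p, n_1 \rangle$ has rank at most $(1 + \varepsilon)n_1^2$. Finally, $\lceil m/n_1 \rceil \lceil n/n_1 \rceil$ copies of this tensor cover $\langle m,p,n \rangle$.
\end{proof}

\begin{theorem}\label{thm:opp}
Consider $X$-secure protocols for a single product in which each worker receives at most $ts/m + sr/n$ symbols and returns at most $tr/(mn)$ symbols.
\begin{enumerate}
    \item If the protocol has a linear user, or is an admissible arithmetic protocol with $\tau < c(N, 1/2)\bR$, then $N \geq mn + \min\{m,n\} + 2X - 1$. If it is also separately encoded with $U_A \leq N/m$ and $U_B \leq N/n$, then $N \geq mn + \max\{m,n\} + 2X - 1$.
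    \item For every $\varepsilon > 0$ there are $p$ and $m_0$ with the following property. For all $m, n \geq m_0$ and all $X$, there is a perfectly secure scheme with a linear user and $N \leq (1 + \varepsilon)mn + 2X$, provided that $m \mid t$, $p \mid s$, $n \mid r$ and $q \geq 2N$. Each worker multiplies one $(t/m) \times s$ matrix by one $s \times (r/n)$ matrix.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first part, we have $N/D \geq mn$ and $N/U \geq \min\{m,n\}$. Apply Theorem~\ref{thm:main} and use that $N$ is an integer. In the separately encoded case, apply it to $U_A$ and to $U_B$.

For the second part, split $A$ into $m \times p$ blocks and $B$ into $p \times n$ blocks. By Lemma~\ref{lem:thin}, the blocks of $AB$ are linear combinations of $\varrho \leq (1 + o(1))mn$ products of linear combinations of blocks. Let $k = \lceil \varrho/p \rceil$ and $k' = pk$. Encode these products, padded with zeros, by $p$ building blocks $(f_i, g_i)$ with disjoint sets of $k$ poles. Worker $j$ multiplies the row $(f_1(\alpha_j), \dots, f_p(\alpha_j))$ by the column formed by the $g_i(\alpha_j)$, and so returns the value of $\sum_i f_ig_i$ at $\alpha_j$. By \eqref{eq:block}, all $\varrho$ products are residues of this function. The number of workers is $N = (p+1)k + 2X - 1 \leq (1 + 1/p)\varrho + p + 2X$. It remains to choose $p$ large, and then $m_0$ large.
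\end{proof}

\section{Comparison}\label{sec:comparison}

We first consider the download rate. Theorems~\ref{thm:main} and~\ref{thm:achievable} show that the best rate of protocols with $\tau = o(\bR)$ is exactly $(1 - 2X/N)^+$, for every shape of the matrices. This value was previously known for linear users \cite{fosli}, and in the limit $s/\min\{t,r\} \to \infty$ \cite{capacity}. Schemes that exceed it do exist, for instance with multiplicative masks as in Example~\ref{ex:mult} or with precomputed products of masks \cite{precomputation}. Proposition~\ref{prop:endpoints} shows what any such arithmetic protocol must pay. If its download is smaller than $N/(N-2X)$ by a factor $1 - \eta$, then $\tau \geq \eta^4\bR/450$. If $N \leq 2X$, then $\tau \geq \bR/450$, regardless of the amount of communication and the number of rounds. For $t \times t$ matrices, the user therefore needs $\Omega(t^{\omega})$ multiplications per product, which is the same exponent as without any workers.

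Next we consider the tradeoff. A CSA code for a batch, with $\ell$ groups of size $k$, has $N/U = k$ and $N/D = \ell k$ with $N = (\ell + 1)k + 2X - 1$ \cite{csa}. By Theorem~\ref{thm:main}, all these codes are optimal. The case $\ell = 1$ is packed secret sharing \cite{franklin}. Now let $N \to \infty$ with $X/N$ tending to a constant $x < 1/2$. For batches with a linear user, the boundary of the achievable region is then the curve
\begin{equation*}
    \frac{1}{U} + \frac{1}{D} = 1 - 2x.
\end{equation*}
This holds in the whole plane when $U$ is the upload of one matrix in a separately encoded scheme, and in the range $D \leq U$ when $U$ is the total upload. For square matrices, the Cauchy--Schwarz inequality bounds the total communication by $2U + D \geq (3 + 2\sqrt{2})N/(N - 2X + 1)$. Packed secret sharing attains the constant $6$ for odd $N$, which is within $3\%$ of this bound.

Finally, we consider the outer product partitioning. GASP\textsubscript{big} needs at most $2mn + 2X - 1$ workers \cite{gasp}, and PoleGap needs at most $\frac{3}{2}mn + \frac{1}{2}m + 3X - 2$ workers for even $m$ \cite{polegap}. By Theorem~\ref{thm:opp}, the optimum for the same block sizes is $(1 + o(1))mn + 2X$, uniformly in $X$. At $X = mn/4$, the three counts have leading terms $\frac{5}{2}mn$, $\frac{9}{4}mn$ and $\frac{3}{2}mn$. This comparison is asymptotic, since the error term in Lemma~\ref{lem:thin} decays slowly. The scheme of Theorem~\ref{thm:opp} also codes along the inner dimension, so it lies outside the classes studied in \cite{byrne, function}. Within those classes, the bounds $N \geq mn + (mnX^2)^{1/3}$ for integer degree tables \cite{byrne} and $N \geq mn + m + n$ for linear schemes \cite{function} are stronger than ours for some parameters.

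\begin{remark}
Our results have the following limits. For nonlinear uploads, the required characteristic is exponential in the number of uploaded symbols, so that case should be read as a statement about $q \to \infty$, as in \cite{capacity}. The constant $c(N,\varepsilon)$ obtained for the third inequality is very small. We also do not determine the capacity in the model of \cite{capacity}, where the decoder has unlimited computing power.
\end{remark}

\section{Conclusions}

We have shown that the loss of $2X$ workers in SDMM, and the tradeoff between upload and download, do not depend on the use of polynomial codes, algebraic geometry codes or even linear codes. An admissible arithmetic protocol can avoid them only if the user performs a number of multiplications comparable to the border rank of the whole task. Two questions remain open. The first is the exact tradeoff for the total upload when $D > U$, where only the corner $D = N$ is known to be tight. The second is whether the bounds for nonlinear users extend to small fields and to workers that are not algebraic.

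\end{document}
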